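\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\title[Folds and tautness]{Folds of the normal exponential map and tautness in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a smooth submanifold of a complete Riemannian manifold. We prove that every focal vector of $M$ either is a limit of folds of the normal exponential map, or lies in a fibre which is locally a submanifold whose dimension is the focal multiplicity. No genericity, analyticity or constancy of the multiplicities is assumed. It follows that a closed submanifold is taut if and only if its focal set contains no hypersurface. So the equivalence between the Dupin condition and tautness, recently established by Wiesendorf in Euclidean space, holds in every complete Riemannian manifold. Applied to a point, this shows that the energy on the path space is perfect if no conjugate point is simple, and that every non-round metric on a sphere has a conjugate locus which contains a hypersurface.
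\end{abstract}

\maketitle

\section{Introduction}

The orbits of $s$-representations have a local and a global distinguishing property. Locally, they have constant principal curvatures \cite{BCO}. Globally, they are taut: their generic distance functions have as few critical points as the homology allows \cite{BS,HPT}. Bott and Samelson proved the same for the energy on the path spaces of a symmetric space.

Olmos and Ria\~no-Ria\~no \cite{OR} studied how little one needs to know about the shape operator in order to recognize such an orbit. They showed that, for non-transitive normal holonomy, it is enough that the traceless shape operator has constant principal curvatures. Their proof produces an eigenvalue of multiplicity at least two on a holonomy tube, and uses that such an eigenvalue is constant along its eigendistribution. Their counterexample in the transitive case is a surface with two simple principal curvatures. So the obstruction lies in the simple eigenvalues.

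We do not address here the conjecture on normal holonomy discussed in \cite{OR}. Our goal is to show that, for the global property, the simple eigenvalues are the only obstruction, and that this is true in an arbitrary ambient space.

Let $M$ be a submanifold of a complete Riemannian manifold $N^d$, both connected and of class $C^\infty$. We allow $M$ to be a point, and we call it \emph{closed} if it is embedded as a closed subset. Let $E:\nu M\to N$ be the normal exponential map. The \emph{multiplicity} and the \emph{index} of $\xi\in\nu M$ are
$$m(\xi)=\dim\ker dE_\xi,\qquad i(\xi)=\sum_{0<t<1}m(t\xi).$$
The vector $\xi$ is \emph{focal} if $m(\xi)>0$, and the \emph{focal set} is the image under $E$ of all the focal vectors.

Near a focal vector $\xi$ of multiplicity one, the focal vectors form a hypersurface of $\nu M$. We call $\xi$ a \emph{fold} if $\ker dE_\xi$ is not tangent to this hypersurface. In Euclidean space or in the sphere, $M$ has no folds if and only if every simple principal curvature is constant along its lines of curvature. This is the Dupin condition. Like the normal holonomy, and unlike homogeneity, it is conformally invariant.

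A closed submanifold is \emph{taut} if, for every $p$ outside the focal set, the energy on the space of paths from $M$ to $p$ is a perfect Morse function over $\mathbb Z_2$ \cite{GH,TT}. In Euclidean space this is the usual notion. We call $\xi$ \emph{integrable} if the fibre $E^{-1}(E(\xi))$ is, near $\xi$, a submanifold of dimension $m(\xi)$. All the vectors of $\nu M$ are integrable exactly when all the energy functions are Morse--Bott. One has the following characterization. The necessity is due to Ozawa \cite{Oz} in Euclidean space and to Terng and Thorbergsson \cite{TT} in general.

\begin{teo}[Wiesendorf {\cite[Theorems A and B]{W1}}]\label{W}
A closed submanifold of a complete Riemannian manifold is taut if and only if all its energy functions are Morse--Bott.
\end{teo}

Integrability is a condition on whole fibres, and the difficulty is to verify it where the multiplicities jump. At a conjugate vector around which the multiplicity is constant and at least two, it follows from the work of Warner \cite{Wa1}.

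In Euclidean space, taut submanifolds are Dupin \cite{Mi,Pi}, and compact embedded Dupin submanifolds with constant multiplicities are taut \cite{Th,Pi}. Whether the last assumption can be dropped was a long-standing question (see \cite{Ce}). Wiesendorf \cite{W2} has recently answered it affirmatively, and has shown that smooth Dupin submanifolds of Euclidean space are analytic. For constant multiplicities, analyticity was known from \cite{CCJ}.

There is no such rigidity in a Riemannian manifold. For instance, take a smooth metric $dt^2+g_t$ on a sphere, where the metrics $g_t$ on the parallels are arbitrary away from the poles. A pole has no folds. Products of such examples have multiplicities that jump.

Our first result holds for every submanifold.

\begin{teo}\label{local}
Let $M$ be a submanifold of a complete Riemannian manifold, and let $\xi$ be a focal vector of index $i$ and multiplicity $m$. Then $\xi$ is integrable, or it is a limit of folds of index $i$, or it is a limit of folds of index $i+m-1$.
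\end{teo}

Of the $m$ focal sheets that come together at $\xi$, only the first and the last one appear in the statement. The other sheets are unrestricted, so even in Euclidean space this is not a statement about Dupin submanifolds. Neither of the two indices can be omitted (Remark \ref{sharp}).

\begin{teo}\label{main}
Let $M$ be a closed submanifold of a complete Riemannian manifold $N^d$. Then the following assertions are equivalent:
\begin{itemize}
\item[a)] $M$ is taut.
\item[b)] $M$ has no folds.
\item[c)] The focal set of $M$ has zero $(d-1)$-dimensional Hausdorff measure.
\item[d)] The focal set of $M$ contains no smooth hypersurface of $N$.
\end{itemize}
\end{teo}

The proof does not use \cite{W2}, and so it gives also a short new proof of the Euclidean case. When $M$ is a point, the theorem is a statement about conjugate loci.

\begin{cor}\label{point}
Let $N^d$, $d\geq2$, be a complete Riemannian manifold.
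\begin{itemize}
\item[(i)] Assume that no conjugate vector of $p\in N$ has multiplicity one. If $q$ is not conjugate to $p$, then the number of geodesics of index $j$ from $p$ to $q$ is $\dim H_j(\Omega N;\mathbb Z_2)$, for every $j$.
\item[(ii)] If $N$ is homeomorphic to a sphere and is not round, then the conjugate locus of some point contains a smooth hypersurface.
\end{itemize}
\end{cor}

For simply connected $N$, the case $j=0$ of (i) says that the cut locus is the first conjugate locus, a theorem of Warner \cite{Wa2}. The general case does not follow from the lacunary principle, since different geodesics may have consecutive indices, as in $S^3\times S^4$. Part (ii) relies on the solution of the Blaschke conjecture for spheres.

For orbits, the variational completeness of Bott and Samelson is needed only along the given orbit, and only at the simple focal vectors.

\begin{cor}\label{orbit}
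Let $M=K\cdot v$ be an orbit of a closed connected group $K$ of isometries of a complete Riemannian manifold. Assume that, for every focal vector $\xi$ of multiplicity one, the $M$-Jacobi fields along $t\mapsto E(t\xi)$ that vanish at $t=1$ are restrictions of Killing fields induced by $K$. Then $M$ is taut.
\end{cor}

The idea of the proof of Theorem \ref{local} is the following. If there are no folds, the focal set has codimension two. So a local minimum of the length can be followed along almost every motion of the endpoint. We choose a motion under which the local minimum cannot escape, and its advantage over a given competitor can only decrease. At the end of the motion the length is convex. Hence the local minimum was, from the beginning, a minimum on a ball of uniform size. The same applies to maxima, and a function with both a minimum and a maximum at the same point is constant.

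\section{Preliminaries}

General references for this section are \cite{Mil,TT}. For $p\in N$, the critical points of the energy on the space of paths from $M$ to $p$ are the geodesics $\gamma_\xi(t)=E(t\xi)$, $0\leq t\leq1$, with $E(\xi)=p$. By the Morse index theorem, $\gamma_\xi$ has index $i(\xi)$ and nullity $m(\xi)$. The null space of the Hessian consists of the $M$-Jacobi fields $J$ with $J(1)=0$.

We write $\mathcal H^s$ for the $s$-dimensional Hausdorff measure. Subscripts $y$ and $w$ denote partial derivatives.

\subsection{The reduced length function}

We work with the length, and not with the energy, because its gradient with respect to the endpoint is a unit vector.

\begin{lema}\label{reduction}
Let $\xi$ be a focal vector of index $i$ and multiplicity $m$, and let $p_0=E(\xi)$. There exist an open ball $B\subset\mathbb R^m$ centred at $0$, an open neighbourhood $U$ of $p_0$ and a smooth function $G:B\times U\to\mathbb R$ with the following properties. Here $u(y,p)\in T_pN$ denotes the gradient of $G(y,\cdot)$ at $p$.
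\begin{itemize}
\item[(i)] $|u|\equiv1$.
\item[(ii)] $u_y(0,p_0):\mathbb R^m\to T_{p_0}N$ is injective.
\item[(iii)] There is an embedding $\eta\mapsto(y(\eta),E(\eta))$ of an open neighbourhood of $\xi$ in $\nu M$ whose image is $\Gamma=\{G_y=0\}$, and $y(\xi)=0$.
\item[(iv)] At $(y(\eta),E(\eta))$, the Hessian $G_{yy}$ has nullity $m(\eta)$ and index $i(\eta)-i$. In particular, $G_{yy}(0,p_0)=0$.
\end{itemize}
\end{lema}

\begin{proof}
This is the usual reduction to broken geodesics. Note that $\xi\neq0$. Choose a subdivision $0=t_0<\dots<t_n=1$ such that the pieces of $\gamma_\xi$ are shorter than the injectivity radius along $\gamma_\xi$. Let $X_0$ be a small neighbourhood of $\gamma_\xi(0)$ in $M$. For $0<l<n$, let $X_l$ be a small hypersurface through $\gamma_\xi(t_l)$ perpendicular to $\gamma_\xi$. For $x\in X_0\times\dots\times X_{n-1}$ and $p$ near $p_0$, put
$$L(x,p)=\sum_{l=0}^{n-1}\operatorname{dist}(x_l,x_{l+1}),\qquad x_n=p .$$
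This function is smooth. Its gradient with respect to $p$ is the terminal unit tangent vector of the last segment.

By the first variation formula, $x$ is critical for $L(\cdot,p)$ if and only if the broken geodesic is a reparametrization of some $\gamma_\eta$, with $\eta$ near $\xi$ and $E(\eta)=p$. The pair $(x,p)$ depends smoothly on $\eta$. Conversely, $\eta$ is $L(x,p)$ times the initial unit tangent vector. So this correspondence is an embedding.

By the second variation formula, the Hessian of $L(\cdot,p)$ at such a point has index $i(\eta)$ and nullity $m(\eta)$. For $\eta=\xi$, its null vectors are the lists $(J(t_0),\dots,J(t_{n-1}))$, where $J$ is an $M$-Jacobi field with $J(1)=0$. These fields are perpendicular to $\gamma_\xi$.

Take coordinates $x=(y,w)$, $y\in\mathbb R^m$, centred at the point that corresponds to $\xi$, such that the $y$-directions span this null space. Then $L_{ww}$ is non-degenerate, of index $i$, near the origin. So the equation $L_w=0$ has locally a unique solution $w=w(y,p)$, and $w_y(0,p_0)=0$. Define
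$$G(y,p)=L(y,w(y,p),p).$$
The critical points of $G(\cdot,p)$ correspond to those of $L(\cdot,p)$, and $G_{yy}$ is the Schur complement of $L_{ww}$ in the Hessian of $L$. This gives (iii) and (iv).

Since $L_w=0$ at $(y,w(y,p),p)$, the vector $u(y,p)$ is the gradient of $L$ with respect to $p$ at that point. This gives (i). Since $w_y(0,p_0)=0$, the derivative of $u$ in the direction that corresponds to $J\neq0$ is $J'(1)/|\xi|$. This is not zero, because $J(1)=0$. So we have (ii).
\end{proof}

Let $G$ be any smooth function on $B\times U$ that satisfies (i), and put
$$\psi(y,z,p)=\tfrac12\,|u(y,p)-u(z,p)|^2,\qquad y,z\in B,\ p\in U .$$
For $z\in B$, let $\phi^z_s$ be the local flow of the unit vector field $-u(z,\cdot)$ on $U$. If $p_s=\phi^z_s(p)$, then
\begin{equation}\label{basic}
\frac{d}{ds}\big(G(y,p_s)-G(z,p_s)\big)=1-\langle u(y,p_s),u(z,p_s)\rangle=\psi(y,z,p_s).
\end{equation}
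Observe that $\psi$ and $\psi_y$ vanish when $y=z$, and that $\psi_{yy}=(u_y)^tu_y$ at such points.

\subsection{Folds and the size of the focal set}

\begin{lema}\label{simple}
Let $m(\xi)=1$. Then the focal vectors near $\xi$ form a hypersurface $\Sigma$ of $\nu M$, and all of them have multiplicity one and index $i(\xi)$. The vector $\xi$ is a fold if and only if $G_{yyy}(0,p_0)\neq0$.
\end{lema}

\begin{proof}
Identify a neighbourhood of $\xi$ with $\Gamma$, so that $E$ becomes the projection to $U$. The focal vectors are the zeros on $\Gamma$ of the scalar function $G_{yy}$. By Lemma \ref{reduction}(iv), they have multiplicity one and index $i(\xi)$.

Let $p_s=\phi^0_s(p_0)$. Differentiating \eqref{basic} with respect to $y$ at $y=z=0$, we obtain that $(0,p_s)\in\Gamma$ and that
$$\frac{d}{ds}G_{yy}(0,p_s)=|u_y(0,p_s)|^2>0$$
for small $s$. So $G_{yy}|_\Gamma$ is a submersion near $(0,p_0)$. Finally, $\ker dE_\xi$ is spanned by $\partial/\partial y$, which is tangent to $\Sigma$ exactly when $G_{yyy}(0,p_0)=0$.
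\end{proof}

\begin{nota}\label{euclid}
If $N=\mathbb R^d$, one can take $L(x,p)=|x-p|$, $x\in M$. Let $m(\xi)=1$ and let $Y$ span $\ker(\mathrm{Id}-A_\xi)$, where $A$ is the shape operator. The third derivative of $\frac12|x-p_0|^2$, along any curve of $M$ with initial velocity $Y$, is $-\langle(\nabla_Y\alpha)(Y,Y),\xi\rangle$, where $\alpha$ is the second fundamental form. So $\xi$ is a fold exactly when the simple eigenvalue $1$ of $A_\xi$ has non-zero derivative in its own direction, $\xi$ being displaced parallelly. The case of the sphere is similar.
\end{nota}

We use Federer's form of the theorem of Sard \cite[3.4.3]{Fe}: \emph{if $F$ is a $C^\infty$ map and $s>r$, then the image under $F$ of the set where $dF$ has rank at most $r$ is $\mathcal H^s$-null.} For its use on focal sets of Dupin hypersurfaces, cf.\ \cite{CCJ}.

\begin{lema}\label{small}
Let $\mathcal A$ be a set of focal vectors. Assume that every $\eta\in\mathcal A$ of multiplicity one has a neighbourhood without folds. Then $\mathcal H^{d-1}(E(\mathcal A))=0$.
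\end{lema}

\begin{proof}
At the vectors of multiplicity at least two, $dE$ has rank at most $d-2$. The remaining vectors of $\mathcal A$ are covered by countably many hypersurfaces $\Sigma$, as in Lemma \ref{simple}, that contain no folds. On each of them $\ker dE$ is everywhere tangent to $\Sigma$, and so $E|_\Sigma$ has rank $d-2$. Now apply the theorem just quoted to $E$ and to each $E|_\Sigma$.
\end{proof}

\section{Continuation of local minima}

The following result is the main tool of this article.

\begin{prop}\label{key}
Let $B\subset\mathbb R^m$ be an open ball centred at $0$, let $U$ be an open neighbourhood of $p_0$ in $N^d$, and let $G:B\times U\to\mathbb R$ be smooth. Assume that $G$ satisfies {\rm(i)} and {\rm(ii)} of Lemma \ref{reduction}, and that $G_y(0,p_0)=0$ and $G_{yy}(0,p_0)=0$. Let $\mathcal C$ be the set of those $p\in U$ for which $G(\cdot,p)$ has a degenerate critical point with positive semidefinite Hessian. If $\mathcal H^{d-1}(\mathcal C)=0$, then $0$ is a local minimum of $G(\cdot,p_0)$.
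\end{prop}

\begin{proof}
We first fix the constants. By (ii), $\psi_{yy}(0,0,p_0)$ is positive definite. So there exist $r,s_0,a,b>0$ such that
\begin{equation}\label{convex}
a\,\mathrm{Id}\leq\psi_{yy}(y,z,p)\leq b\,\mathrm{Id}
\end{equation}
for $|y|,|z|\leq r$ and $p\in U_1$, where $U_1\subset U$ is the closed ball of radius $2s_0$ around $p_0$.

The functions $\psi$ and $\psi_y$ vanish for $y=z$ and all $p$. Hence so do their derivatives with respect to $p$. By Taylor's formula there is $c>0$ such that, on the same compact set,
\begin{equation}\label{bounds}
\tfrac a2|y-z|^2\leq\psi\leq\tfrac b2|y-z|^2,\qquad |d_p\psi|\leq c\,\psi .
\end{equation}

Let $U_0$ be an open ball around $p_0$ of radius at most $s_0$. The flows $\phi^z_s$ have unit speed, so they take $U_0$ into $U_1$ for $0\leq s\leq s_0$. Recall that $G_{yy}(0,p_0)=0$. By making $r$ and $U_0$ smaller, without changing $s_0,a,b,c$, we may assume that
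\begin{equation}\label{start}
G_{yy}(y,p)>-as_0\,\mathrm{Id}\qquad\text{for }|y|\leq r,\ p\in U_0 .
\end{equation}
Put $\kappa=(be^{cs_0}/a)^{1/2}\geq1$ and $\delta=r/(4\kappa)$.

\medskip

\noindent{\bf (*)} \emph{Let $p\in U_0$ and let $y_0$, with $|y_0|<\delta$, be a non-degenerate local minimum of $G(\cdot,p)$. Then $G(y_0,p)\leq G(z,p)$ for all $|z|\leq\delta$.}

\medskip

To prove (*), fix $z$ and write $p_s=\phi^z_s(p)$. Consider the points $p\in U_0$ such that $p_s\in\mathcal C$ for some $s\in[0,s_0]$. They form the image of a subset of $\mathcal C\times[0,s_0]$ under the smooth map $(q,s)\mapsto\phi^z_{-s}(q)$. Since $\mathcal H^{d-1}(\mathcal C)=0$, this image has measure zero in $N$.

A non-degenerate local minimum persists, and moves continuously, when $p$ is perturbed. The inequality to be proved passes to limits. So we may assume that $p_s\notin\mathcal C$ for all $s\in[0,s_0]$. Let
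$$f(y,s)=G(y,p_s)-G(z,p_s),$$
and write $\psi(y,s)$ for $\psi(y,z,p_s)$. By \eqref{basic}, $\partial_sf=\psi$.

By the implicit function theorem, $y_0$ extends to a smooth curve $y(s)$ of non-degenerate local minima of $f(\cdot,s)$. Consider it on the maximal interval $I\subset[0,s_0]$, containing $0$, on which it exists and satisfies $|y(s)|<r$. Differentiating $f_y(y(s),s)=0$ gives
\begin{equation}\label{ode}
y'=-(f_{yy})^{-1}\psi_y .
\end{equation}
Since $f_{yy}$ is positive definite along the curve, \eqref{bounds} implies that
$$\frac d{ds}\psi(y(s),s)=\partial_s\psi-\big\langle(f_{yy})^{-1}\psi_y,\psi_y\big\rangle\leq c\,\psi(y(s),s).$$
Hence $\psi(y(s),s)\leq e^{cs_0}\psi(y_0,0)$. Using \eqref{bounds} again,
$$|y(s)-z|\leq\kappa|y_0-z|\leq2\kappa\delta=\tfrac12r .$$
Therefore $|y(s)|\leq\frac34r$ for all $s\in I$.

Let us show that $I=[0,s_0]$. Let $s^*=\sup I$, and choose $s_j\in I$ with $s_j\to s^*$ and $y(s_j)\to y^*$. Then $|y^*|\leq\frac34r$, and $y^*$ is a critical point of $G(\cdot,p_{s^*})$ with positive semidefinite Hessian. It is non-degenerate, because $p_{s^*}\notin\mathcal C$.

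So the critical points near $(y^*,s^*)$ form a single smooth curve of non-degenerate local minima. For large $j$ this curve passes through $(y(s_j),s_j)$. Both curves solve \eqref{ode}, and so they agree from $s_j$ on. Thus $s^*\in I$, and the maximality of $I$ forces $s^*=s_0$.

Now we compare the values. On the one hand,
$$\frac d{ds}f(y(s),s)=\psi(y(s),s)\geq0 .$$
On the other hand, by \eqref{convex} and \eqref{start},
$$f_{yy}(y,s_0)=G_{yy}(y,p)+\int_0^{s_0}\psi_{yy}(y,s)\,ds>0\qquad\text{for }|y|\leq r .$$
So $f(\cdot,s_0)$ is convex on this ball, and its critical point $y(s_0)$ is its minimum there. Hence
$$G(y_0,p)-G(z,p)=f(y_0,0)\leq f(y(s_0),s_0)\leq f(z,s_0)=0 .$$
This proves (*).

\medskip

Finally, let $p^\varepsilon=\phi^0_\varepsilon(p_0)$, which lies in $U_0$ for small $\varepsilon>0$. By \eqref{basic} with $z=0$, and by \eqref{convex},
$$G_y(0,p^\varepsilon)=0,\qquad G_{yy}(0,p^\varepsilon)\geq a\varepsilon\,\mathrm{Id}.$$
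Then (*) gives $G(0,p^\varepsilon)\leq G(z,p^\varepsilon)$ for all $|z|\leq\delta$. Since $\delta$ does not depend on $\varepsilon$, we can let $\varepsilon\to0$. This completes the proof.
\end{proof}

\section{The proof of Theorem \ref{local}}

Assume that some open neighbourhood $\mathcal O$ of $\xi$ contains no fold of index $i$ and no fold of index $i+m-1$. Let $G$ be given by Lemma \ref{reduction}, with $B$ and $U$ so small that $\Gamma$ corresponds to a subset of $\mathcal O$.

By Lemma \ref{reduction}(iv), a degenerate critical point of $G(\cdot,p)$ with $G_{yy}\geq0$ corresponds to a focal vector $\eta\in\mathcal O$ of index $i$. If $m(\eta)=1$, then all the nearby focal vectors have index $i$, by Lemma \ref{simple}. So none of them is a fold. By Lemma \ref{small}, the set $\mathcal C$ of Proposition \ref{key} is $\mathcal H^{d-1}$-null. Hence $0$ is a local minimum of $G(\cdot,p_0)$.

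The function $-G$ also satisfies (i) and (ii) of Lemma \ref{reduction}. A critical point with $G_{yy}\leq0$ and nullity one corresponds to a focal vector of multiplicity one and index $i+m-1$. So Lemma \ref{small} and Proposition \ref{key} apply in the same way to $-G$. Hence $0$ is also a local maximum of $G(\cdot,p_0)$.

Therefore $G(\cdot,p_0)$ is constant on a neighbourhood $B'$ of $0$, and $B'\times\{p_0\}\subset\Gamma$. By Lemma \ref{reduction}(iii), this $m$-dimensional submanifold corresponds to a neighbourhood of $\xi$ in $E^{-1}(p_0)$. So $\xi$ is integrable. \qed

\begin{nota}\label{sharp}
Consider a pole of a non-spherical ellipsoid of revolution in $\mathbb R^3$. Its focal vector has $i=0$ and $m=2$, and it is not integrable. The principal curvature of the parallels gives no folds. Near the pole, it is the larger one if the ellipsoid is prolate, and the smaller one if it is oblate. So the nearby folds all have index $1$ in the first case, and index $0$ in the second.
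\end{nota}

\begin{nota}
Let $M^n$, $n\geq2$, be a connected oriented hypersurface of a sphere, not necessarily complete. Assume only that the largest and the smallest principal curvatures are constant along their lines of curvature wherever they are simple. Then $M$ is either totally umbilical or free of umbilics. In fact, the first focal vector at an umbilic has $i=0$ and $m=n$, and it is integrable by Theorem \ref{local}. Its fibre projects onto a neighbourhood of the umbilic, which therefore lies in a distance sphere. So the set of umbilics is open and closed.
\end{nota}

\section{The proof of Theorem \ref{main} and of its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
(b) $\Rightarrow$ (a). By Theorem \ref{local}, every focal vector is integrable. The other vectors are isolated in their fibres, and so they are integrable too. Thus all the energy functions are Morse--Bott, and $M$ is taut by Theorem \ref{W}.

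(a) $\Rightarrow$ (b). Let $m(\xi)=1$. By Theorem \ref{W}, the fibre through $\xi$ is locally a curve tangent to $\ker dE$. This curve consists of focal vectors, so $\xi$ is not a fold.

(b) $\Rightarrow$ (c) is Lemma \ref{small}, and (c) $\Rightarrow$ (d) is clear.

(d) $\Rightarrow$ (b). Near a fold, $E|_\Sigma$ is an embedding. Its image is a hypersurface contained in the focal set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{point}]
In (i), the submanifold $\{p\}$ has no folds, and so it is taut. The space of paths from $p$ to $q$ has the homotopy type of $\Omega N$, which gives the assertion.

For (ii), assume that no conjugate locus contains a hypersurface. By Theorem \ref{main} every point is taut. It remains to see that $N$ is then a Blaschke manifold. This is due to Terng and Thorbergsson \cite{TT}, and we include the argument.

The space $H_j(\Omega S^d;\mathbb Z_2)$ is one-dimensional if $d-1$ divides $j$, and it is zero otherwise. Fix $p\in N$ and let $q$ be a point not conjugate to $p$. Every geodesic from $p$ to $q$ has index divisible by $d-1$, and the only one of index zero is the minimizing one.

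The vectors that $\exp_p$ maps to such points $q$ are dense among the non-conjugate vectors, on which the index is locally constant. So every conjugate vector has multiplicity $d-1$, and every geodesic from $p$ minimizes up to its first conjugate point. This point exists because $N$ is compact.

Let $v$ be a first conjugate vector and let $\ell(p)=|v|$. All conjugate vectors are integrable, and the norm is locally constant on the fibres of $\exp_p$, by the Gauss lemma. So the conjugate vectors of norm $\ell(p)$ that are mapped to $p'=\exp_pv$ form an open and closed subset of the sphere of radius $\ell(p)$. Hence every geodesic from $p$ minimizes exactly up to $p'$, at distance $\ell(p)$. In particular,
$$\operatorname{dist}(p,x)+\operatorname{dist}(x,p')=\ell(p)\qquad\text{for all }x\in N .$$
Adding this identity for $x$ and for $x'$ gives $2\ell(p)$ as the sum of the four distances from $p,p'$ to $x,x'$. By symmetry the same sum is $2\ell(x)$, and so $\ell$ is constant.

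Thus the injectivity radius of $N$ equals its diameter, and the cut locus of every point is a single point. By the theorem of Berger, Kazdan, Weinstein and Yang \cite{Be,Ya}, such a manifold is a round sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orbit}]
The orbit $M$ is a closed submanifold. Let $m(\xi)=1$, and let $J\neq0$ be an $M$-Jacobi field along $\gamma_\xi$ with $J(1)=0$. By assumption $J$ is induced by a one-parameter subgroup $k_t$ of $K$, which therefore fixes $E(\xi)$. The curve $dk_t(\xi)$ consists of focal vectors, and its initial velocity spans $\ker dE_\xi$. So $\xi$ is not a fold, and Theorem \ref{main} applies.
\end{proof}

\begin{nota}
For an orthogonal representation of a compact connected group $K$, with Lie algebra $\mathfrak k$, condition (b) is an identity at a single point. Namely, $M=K\cdot v$ is taut if and only if
$$\langle X^3v,p\rangle=0\qquad\text{whenever } X\in\mathfrak k \text{ and } p,\,Xp\in\nu_vM .$$
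In fact, on $M$ the function $|x-p|^2$ is $-2\langle x,p\rangle$ plus a constant, and $v$ is a critical point exactly when $p\in\nu_vM$. The Hessian of $\langle\,\cdot\,,p\rangle$ at $v$ is $(Xv,Yv)\mapsto-\langle Yv,Xp\rangle$. So $Xv$ is a null vector exactly when $Xp\in\nu_vM$, and $\langle X^3v,p\rangle$ is then the third derivative in this direction. Its vanishing excludes folds, by Remark \ref{euclid}. Conversely, it vanishes for a Morse--Bott function.
\end{nota}

\end{document}
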